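\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbf{Z}}

\title{On Shkredov's Theorem on Corners.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

For a natural number $N$ write $[N]=\{1,\dots,N\}$, and let $a_k(N)$ be the largest density of a subset of $[N]$ without $k$--term arithmetic progressions. Roth \cite{Ro} obtained the bound $a_3(N)\ll 1/\log\log N$. Szemer\'edi \cite{Sz1} showed that $a_k(N)\to 0$ for every $k$, and Gowers \cite{Go} made this quantitative:
$$
  a_k(N)\ll (\log\log N)^{-c_k},\qquad c_k>0 .
$$

We are concerned with the first two--dimensional question of this kind. A \emph{corner} is a triple of points $(x,y)$, $(x+d,y)$, $(x,y+d)$ of $\Z^2$ with $d>0$. Put
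$$
  L(N)=N^{-2}\max\{\,|A| : A\subseteq [N]^2,\ A \mbox{ has no corners}\,\}.
$$
Ajtai and Szemer\'edi \cite{AS} proved that $L(N)\to 0$; for other proofs see \cite{FK,So}. Answering a question of Gowers, Shkredov found a triply logarithmic bound \cite{Sh1} and then a doubly logarithmic one \cite{Sh2}.

\begin{theorem}[Shkredov]\label{t:Sh}
There is an absolute constant $c>0$ such that, for $\delta>0$ and $N\gg\exp\exp(\delta^{-c})$, every set $A\subseteq[N]^2$ with $|A|\ge\delta N^2$ contains a corner. The value $c=73$ is admissible.
\end{theorem}

Finite field versions of the argument appear in \cite{Gr,LM}. In \cite{Sh3} it was extended to finite abelian groups, with exponent $22$ for corners with $d\ne0$. A far stronger estimate,
$$
  L(N)\ll \exp\bigl(-c'(\log N)^{1/600}\bigr),\qquad c'>0,
$$
is due to Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS}. The proofs in \cite{Sh2,Sh3,JLLOS} are long. Each runs a density increment on Bohr sets, with a second iteration inside it which restores pseudorandomness.

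Our purpose is to give a short proof of Theorem \ref{t:Sh}. We obtain it in the following form. From now on logarithms are to base $2$.

\begin{theorem}\label{t:main}
Let $0<\delta\le 1/2$ and
\begin{equation}\label{e:N}
  \log\log N\ \ge\ 2^{42}\,\delta^{-8}\log^2(1/\delta).
\end{equation}
Then every set $A\subseteq[N]^2$ with $|A|\ge\delta N^2$ contains a corner.
\end{theorem}

In particular, $L(N)\ll(\log\log\log N)^{1/4}(\log\log N)^{-1/8}$.

\begin{note}
Theorem \ref{t:main} gives Theorem \ref{t:Sh} with any fixed $c>8$. Indeed, for $\delta\le\delta_0(c)$ the inequality $N\ge\exp\exp(\delta^{-c})$ implies \eqref{e:N}. For larger $\delta$, apply the theorem with $\delta_0(c)$ and absorb the resulting threshold in the implied constant.
\end{note}

The proof occupies \S\S\,2--5. Apart from standard inequalities, it uses only the discrete Fourier transform and Dirichlet's approximation theorem.

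Like Shkredov, we study a set $A$ inside a product $X\times Y\subseteq[n]^2$, where $X$ and $Y$ may be very sparse. He requires $X$ and $Y$ to have tiny Fourier coefficients, and much of his work goes into arranging this. We ask for much less: on progressions of one prescribed length, the density of each set should be at most $16$ times its density in $[n]$. Such sets are called \emph{spread}. In \S\,2 we show that a spread set can be replaced by a constant when it is summed against a nonnegative function of low rank. In \S\,3 we apply this twice to a single sum of squares. The conclusion is that $A$ has a corner if $X$, $Y$ are spread and $A$ is evenly distributed over the rectangles in $X\times Y$.

Both conditions come from one choice. Among all sets $A\subseteq X\times Y\subseteq[n]^2$ without corners, with $n\le N$, take one which maximizes
$$
  \left(\frac{|A|}{|X||Y|}\right)^{m}\cdot\frac{|X||Y|}{n^2}\cdot(\log n)^{\theta},
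$$
where $m$ is large and $\theta$ is small. In \S\,4 we see that comparison with subrectangles gives the even distribution, and comparison with subprogressions gives spreadness. The parameters are chosen in \S\,5. No Bohr sets, partitions into regular pieces, or iterations are needed.

The closest work in which Bohr sets are replaced by progressions is that of Shao and Wijaya \cite{SW}, on corners whose side is a $k$th power, $k\ge2$. Their scheme appears to adapt to $k=1$ and to give a doubly logarithmic bound there, although they do not state this. It is an energy increment for three systems of partitions. It combines an inverse theorem localized to subgrids, a H\"older--type lower bound for a structured count, and a Fourier argument with Diophantine approximation. Of these ingredients only the last has a counterpart below, namely Lemma \ref{l:spread}.

Several of our devices are borrowed. The empty rectangle spanned by the two halves of a diagonal comes from \cite{AS}. Choosing one progression for all large Fourier coefficients at once is the idea of Heath-Brown \cite{HB} and Szemer\'edi \cite{Sz2}. Spreadness as a one--sided form of pseudorandomness is taken from Kelley and Meka \cite{KM}, and was used for corners in \cite{JLLOS}. Removing a sparse majorant from a nonnegative expression is familiar from densification arguments \cite{CFZ,JLLOS}. Finding a regular pair by maximizing a function of density and size is Koml\'os's method of graph functionals (see \cite{Cs}). What we add is the observation that spreadness on progressions, with a constant loss, is enough to find a corner, and that the functional above supplies it together with regularity.

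\section{On spread sets.}

We identify a set with its characteristic function. We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to the nearest integer.

\begin{definition}
A set $S\subseteq[n]$ is \emph{$(\sigma,\ell)$--spread} if $|S\cap P|\le\sigma\ell$ for every progression
\begin{equation}\label{e:P}
  P=\{t+q,\,t+2q,\,\dots,\,t+\ell q\},\qquad t,q\in\Z,\quad 1\le q\le n/\ell .
\end{equation}
\end{definition}

In this section and the next, $\eps\in(0,1)$ and the natural numbers $\ell,n$ satisfy
\begin{equation}\label{e:scale}
  \ell\ge 4/\eps,\qquad \ell^{\,7/\eps^2}\le n .
\end{equation}

\begin{lemma}\label{l:spread}
Let $S\subseteq[n]$ be $(\sigma,\ell)$--spread. Let $F$ be a nonnegative function on $[n]\times[2n]$ of the form $F(x,z)=\sum_i u_i(x)v_i(z)$, where $u_i,v_i$ are real and $\sum_i\|u_i\|_\infty\|v_i\|_\infty\le n^2$. Then
$$
  \sum_{x,z}S(z-x)F(x,z)\ \le\ \sigma\sum_{x,z}F(x,z)+3\eps n^4 .
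$$
\end{lemma}

\begin{proof}
All functions of one variable below are supported in $J=\Z\cap(-n,2n]$, a complete system of residues modulo $3n$. For such a function $g$ put $\widehat g(\xi)=\sum_t g(t)e(-t\xi)$, where $\xi$ runs over the fractions $a/(3n)$, $0\le a<3n$. By Parseval's identity $\sum_\xi|\widehat S(\xi)|^2=3n|S|\le3n^2$, so the set
$$
  \Gamma=\{\xi : |\widehat S(\xi)|\ge\eps n\}
$$
has at most $3/\eps^2$ elements. Dirichlet's theorem gives an integer $1\le q\le\ell^{2|\Gamma|}$ with $\|q\xi\|\le\ell^{-2}$ for all $\xi\in\Gamma$. By \eqref{e:scale} we have $q\ell\le n$. Put
$$
  g(t)=\frac1\ell\sum_{j=1}^{\ell}S(t+jq),\qquad h=S-g .
$$
Then $g\le\sigma$, because $S$ is spread. Also
$$
  |\widehat h(\xi)|\le|\widehat S(\xi)|\max_{1\le j\le\ell}|1-e(jq\xi)|\le2\eps n
$$
for every $\xi$. For $\xi\notin\Gamma$ this is clear, and for $\xi\in\Gamma$ the middle expression is at most $2\pi n/\ell\le 2\eps n$.

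Let $u$, $v$ be real functions on $[n]$, $[2n]$, respectively. The differences $z-x$ lie in $J$, so Fourier inversion, the Cauchy--Schwarz inequality and Parseval's identity give
\begin{align*}
  \Bigl|\sum_{x,z}h(z-x)u(x)v(z)\Bigr|
  &=\frac1{3n}\Bigl|\sum_\xi\widehat h(\xi)\,\widehat u(\xi)\,\overline{\widehat v(\xi)}\Bigr|\\
  &\le2\eps n\|u\|_2\|v\|_2\le3\eps n^2\|u\|_\infty\|v\|_\infty .
\end{align*}
Hence $h$ contributes at most $3\eps n^4$ to the sum in the lemma. Since $F\ge0$, the contribution of $g$ is at most $\sigma\sum_{x,z} F(x,z)$.
\end{proof}

\section{On $\eta$--uniformity.}

Let $X,Y\subseteq[n]$ be nonempty and $A\subseteq X\times Y$. Here and below we write
\begin{equation}\label{e:not}
  |X|=\alpha n,\qquad |Y|=\beta n,\qquad \gamma=\alpha\beta,\qquad |A|=\rho|X||Y|,
\end{equation}
and $f(x,y)=A(x,y)-\rho X(x)Y(y)$. Thus $|f|\le1$, the sum of $f$ is zero, and $f$ vanishes outside $X\times Y$.

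\begin{definition}
The set $A$ is \emph{$\eta$--uniform} in $X\times Y$ if
$$
  \sum_{x,y}f(x,y)u(x)v(y)\le\eta|X||Y|
$$
for all functions $u,v$ with values in $[-1,1]$.
\end{definition}

\begin{proposition}\label{p:count}
Assume \eqref{e:scale}. Let $X$ be $(16\alpha,\ell)$--spread, let $Y$ be $(16\beta,\ell)$--spread, and let $A$ be $\eta$--uniform in $X\times Y$, with $|A|\ge4n$. If $A$ has no corners, then
$$
  \rho^5\le2^{16}\eta+2^{14}\eps\gamma^{-3}.
$$
\end{proposition}

\begin{proof}
For $z\in[2n]$, let $x_1<\dots<x_r$ be the first coordinates of the points of $A$ on the line $x+y=z$. Put $b=b_z=\lfloor r/2\rfloor$ and
$$
  X_z=\{x_1,\dots,x_b\}\subseteq X,\qquad Y_z=\{z-x_{b+1},\dots,z-x_{2b}\}\subseteq Y .
$$
The rectangle $X_z\times Y_z$ does not meet $A$. Indeed, for $i<j$ the points $(x_i,z-x_j)$, $(x_j,z-x_j)$, $(x_i,z-x_i)$ form a corner, and the last two belong to $A$. We estimate in two ways the sum
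$$
  \Sigma=\sum_{x\in[n]}\sum_{z\in[2n]}Y(z-x)\,G(x,z)^2,\qquad\mbox{where}\quad G(x,z)=\sum_{y\in Y_z}f(x,y).
$$

If $x\in X_z$, then $z-x\in Y$ and $G(x,z)=-\rho b_z$. Moreover $\sum_zb_z\ge(|A|-2n)/2\ge|A|/4$. By convexity,
\begin{equation}\label{e:low}
  \Sigma\ge\rho^2\sum_zb_z^3\ge\rho^2\,\frac{(|A|/4)^3}{(2n)^2}=2^{-8}\rho^5\gamma^3n^4 .
\end{equation}

On the other hand,
$$
  G(x,z)^2=\sum_{y,y'\in Y}f(x,y)f(x,y')\cdot Y_z(y)Y_z(y'),
$$
so Lemma \ref{l:spread} applies with $S=Y$ and $F=G^2$. It gives
\begin{equation}\label{e:up1}
  \Sigma\le16\beta\sum_{x,z}G(x,z)^2+3\eps n^4 .
\end{equation}
Put $C(y,y')=\sum_xf(x,y)f(x,y')$, so that $|C|\le n$. Since $Y_z(y)\le X(z-y)$, we have
\begin{align}
  \sum_{x,z}G(x,z)^2
  &\le\sum_{y,z}X(z-y)\sum_{y'\in Y}|C(y,y')|\,X(z-y')\notag\\
  &\le16\alpha\,|X|\sum_{y,y'\in Y}|C(y,y')|+3\eps n^4. \label{e:up2}
\end{align}
The second step is Lemma \ref{l:spread} again, now with $S=X$ and with the inner sum over $y'$ as $F(y,z)$.

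For fixed $y'\in Y$, use the uniformity of $A$ with $u(x)=f(x,y')$ and $v(y)=\operatorname{sign}C(y,y')$. This gives $\sum_y|C(y,y')|\le\eta|X||Y|$. Substituting in \eqref{e:up2} and \eqref{e:up1}, we get
$$
  \Sigma\le2^8\eta\gamma^3n^4+51\eps n^4 .
$$
Comparison with \eqref{e:low} finishes the proof.
\end{proof}

\section{On frames of maximal weight.}

Fix a natural number $N$ and real numbers $m\ge2$, $\theta>0$.

\begin{definition}
A \emph{frame} is a quadruple $(A,X,Y,n)$ in which $n\in[N]$, the sets $X,Y\subseteq[n]$ are nonempty, and $A\subseteq X\times Y$ has no corners. In the notation \eqref{e:not}, its \emph{weight} is $\rho^m\gamma\,(\log n)^\theta$.
\end{definition}

There are finitely many frames, so the weight attains a maximum.

\begin{proposition}\label{p:max}
Let $(A,X,Y,n)$ be a frame of maximal weight, and suppose that this weight is positive. Then

$1)$ $A$ is $(4\rho/m)$--uniform in $X\times Y$;

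$2)$ if $\ell\in[n]$ and $(\log\ell)^\theta\ge\frac12(\log n)^\theta$, then $X$ is $(16\alpha,\ell)$--spread and $Y$ is $(16\beta,\ell)$--spread.
\end{proposition}

\begin{proof}
For nonempty $U\subseteq X$, $V\subseteq Y$, let $\rho(U,V)$ be the density of $A$ in $U\times V$, and let $s=|U||V|/(|X||Y|)$. Comparison with the frame $(A\cap(U\times V),U,V,n)$ shows that $\rho(U,V)^ms\le\rho^m$. By the inequality of arithmetic and geometric means,
$$
  |A\cap(U\times V)|\le s^{1-1/m}|A|\le\Bigl(s+\frac{1-s}m\Bigr)|A| .
$$
In other words,
\begin{equation}\label{e:rect}
  \sum_{(x,y)\in U\times V}f(x,y)\le\frac{1-s}{m}\,|A| .
\end{equation}
This also holds, with $s=0$, when $U$ or $V$ is empty.

$1)$ By bilinearity it suffices to consider $u,v$ with values $\pm1$. Then $u(x)v(y)+1$ equals $2$ on a union of two disjoint rectangles and $0$ elsewhere. Since $f$ has sum zero, \eqref{e:rect} gives $\sum_{x,y} f(x,y)u(x)v(y)\le4|A|/m$, as needed.

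$2)$ Exchanging the coordinates preserves corners, so it is enough to treat $X$. Let $P$ be as in \eqref{e:P}, and suppose that $U=X\cap P$ is nonempty. Apply \eqref{e:rect} to $(X\setminus U)\times Y$, for which $1-s=|U|/|X|$. Since $f$ has sum zero, its sum over $U\times Y$ is at least $-\rho|U||Y|/m$. Therefore
\begin{equation}\label{e:deg}
  \rho(U,Y)^m\ge(1-1/m)^m\rho^m\ge\rho^m/4 .
\end{equation}

Cover $[n]$ by $\lceil n/(q\ell)\rceil$ disjoint intervals of length $q\ell$, and split each of them into $q$ translates of $P$. This partitions $Y$ into at most $2n/\ell$ nonempty sets $V_i$, each lying in a translate of $P$. After a translation and division by $q$, the set $A\cap(U\times V_i)$ becomes a subset of $[\ell]^2$ without corners. The weight of the resulting frame is at most the maximal one, and so
$$
  \rho(U,V_i)^m\,\frac{|U||V_i|}{\ell^2}\le2\rho^m\alpha\beta .
$$
By convexity,
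$$
  \rho(U,Y)^m\le\sum_i\frac{|V_i|}{|Y|}\,\rho(U,V_i)^m
  \le\frac{2n}{\ell}\cdot\frac{2\rho^m\alpha\beta\ell^2}{|U||Y|}
  =\frac{4\rho^m\alpha\ell}{|U|} .
$$
Together with \eqref{e:deg} this yields $|U|\le16\alpha\ell$.
\end{proof}

\section{Proof of main result.}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put
$$
  m=2^{19}\delta^{-4},\qquad \eps=\delta^{4m},\qquad \theta=\frac1{12m\log(1/\delta)} .
$$
The choice of $\theta$ means that $(\eps^3)^\theta=1/2$.

Suppose that some $A_0\subseteq[N]^2$ with $|A_0|\ge\delta N^2$ has no corners. Let $(A,X,Y,n)$ be a frame of maximal weight. Comparing it with $(A_0,[N],[N],N)$, we find that
$$
  \rho^m\gamma\,(\log n)^\theta\ge\delta^m(\log N)^\theta .
$$
Since $\rho,\gamma\le1$ and $n\le N$, it follows that
\begin{equation}\label{e:size}
  \rho^m\gamma\ge\delta^m,\qquad \rho\ge\delta,\qquad \log n\ge\delta^{m/\theta}\log N .
\end{equation}
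Condition \eqref{e:N} implies $\log\log N\ge13m^2\log^2(1/\delta)$. So the last inequality in \eqref{e:size} gives
$$
  \log\log n\ge\log\log N-12m^2\log^2(1/\delta)\ge m^2\log^2(1/\delta)\ge16m\log(1/\delta),
$$
that is, $\log n\ge\eps^{-4}$.

Let $\ell=\lceil n^{\eps^3}\rceil$. Then $n^{\eps^3}\ge2^{1/\eps}\ge4/\eps$ and $\ell\le n^{2\eps^3}$. Thus $\ell^{\,7/\eps^2}\le n^{14\eps}\le n$, and \eqref{e:scale} holds. Furthermore,
$$
  (\log\ell)^\theta\ge\tfrac12(\log n)^\theta,\qquad |A|=\rho\gamma n^2\ge\delta^mn^2\ge\eps n^2\ge4n .
$$
By Proposition \ref{p:max}, all the hypotheses of Proposition \ref{p:count} are satisfied with $\eta=4\rho/m$. Here $2^{16}\eta=\rho\delta^4/2\le\rho^5/2$, and we conclude that
$$
  \rho^5\gamma^3\le2^{15}\eps=2^{15}\delta^{4m}<\delta^{3m}.
$$
But \eqref{e:size} gives $\rho^5\gamma^3\ge(\rho^m\gamma)^3\ge\delta^{3m}$. This contradiction proves the theorem.
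\end{proof}

\end{document}
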